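# Finite descent and Galois sections on twisted Shimura curves

Claude

*Autonomous unpublished manuscript*

## 1 Introduction

Let $k$ be a number field, and let $X$ be a smooth, projective, geometrically connected curve over $k$ of genus at least 2. Each point of $X(k)$ determines a continuous section of

$$\pi_1(X)\to G_k,$$

up to conjugation by $\pi_1(X_{\bar k})$. Grothendieck's section conjecture asserts that there are no other sections. Its *weak form* asserts that a curve with a section has a rational point.

A section is *Selmer* if at every place $v$ it comes from a point $x_v\in X(k_v)$. By Theorem 2.1 of [HS], the adelic points $(x_v)$ that occur in this way are exactly those that survive finite descent. So for Selmer sections the weak form is the conjecture (see [Sto]) that finite descent explains every failure of the Hasse principle on a curve.

The general criterion available is Stoll's [Sto]. It requires a nonconstant map to an abelian variety of rank zero whose Tate–Shafarevich group has trivial divisible subgroup. It underlies the recent results on $X_0(N)$ and $X_1(N)$ in [O] and on Fermat curves in [Z], but its hypothesis is not preserved by twisting. For certain Shimura curves and their twists, failures of the Hasse principle have been explained by descent along explicit covers ([RSY], [Sta]). Infinitely many further failures among Atkin–Lehner twists are obtained in [CS] from Faltings's theorem, which exhibits no obstruction. We prove the conjecture for all twists at once, with no hypothesis on ranks or Tate–Shafarevich groups.

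Let $B$ be an indefinite quaternion division algebra over $\mathbf Q$, with discriminant $D$ and maximal order $\mathcal O$. Put $B_f=B\otimes\mathbf A_f$ and $\mathcal G=B_f^\times/\mathbf Q^\times$. The group $\mathcal G$ acts on the projective limit $\mathcal S$ of the Shimura curves of $B$, which is a scheme over $\mathbf Q$. Take compact open subgroups $K\lhd K^+$ of $\mathcal G$ such that $K$ acts freely on $\mathcal S$ and $S_K=\mathcal S/K$ is geometrically connected. By a *twisted Shimura curve* over $k$ we mean the twist of $S_K$ by a continuous homomorphism $\xi:G_k\to K^+/K$.

**Theorem 1** *Let $X$ be a twisted Shimura curve over a totally real field $k$ of odd degree, for example $k=\mathbf Q$.*

1. *If $X$ has a Selmer section, or equivalently an adelic point surviving finite descent, then $X(k)\ne\emptyset$.*
2. *Suppose that $X(k)$ is empty or consists of CM points. Then every Selmer section of $X$ comes from a rational point. The same holds for every smooth, projective, geometrically connected curve with a nonconstant $k$-morphism to $X$.*

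Write $X^D$ for the Shimura curve of level $\hat{\mathcal O}^\times$.

**Corollary 1** *Suppose that $D$ has a prime factor $\equiv1\pmod 4$ and a prime factor $\equiv 1\pmod 3$, not necessarily distinct. Then, for $k$ as above, Theorem 1 applies to every curve over $k$ that is isomorphic to $X^D$ over $\bar k$.*

For instance, the equation for $X^{26}$ in [GR] shows that finite descent is the only obstruction to the Hasse principle for each of the genus two curves

$$dy^2=-2e^3x^6+19e^2x^4-24ex^2-169,\qquad d,e\in k^\times .$$

The preprint [O] proves the $p$-adic section conjecture. With the real section theorem [M], it implies that every section is Selmer. Granting [O], Theorem 1 therefore gives the weak section conjecture for these curves, and the full conjecture under the hypothesis of part 2. Our proofs do not use [O].

The idea of turning descent data into a compatible system, and then into an abelian variety, is due to Helm and Voloch [HV], who treat integral points on affine modular curves. It was developed for birational sections in [Sti], conditionally for moduli of abelian varieties in [PVZ], and for integral points on Hilbert modular varieties in [BG]. Here the curves are projective, and the division algebra makes the ramification finite with no integrality assumption. On the other hand $X$ need not carry a family of abelian surfaces, so the point is first found over an extension of $k$ and has to be descended.

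We do not obtain the full section conjecture when $X$ has a rational point without CM. The proof attaches to each Selmer section a rational point with the same adelic Galois representation, and leaves the following open.

**Question 1** *Must a Selmer section with the same adelic Galois representation as a non-CM rational point come from a rational point?*

## 2 Proof of the theorem

### 2.1

A *QM surface* is an abelian surface $A$, taken up to isogeny, with a right action of $B$. In characteristic zero its adelic Tate module $\hat V(A)$ is free of rank one over $B_f$. The points of $\mathcal S$ over an algebraically closed field of characteristic zero are the isomorphism classes of pairs $(A,e)$, where $e$ generates $\hat V(A)$. The action of $\mathcal G$ is $(A,e)g=(A,eg)$. The algebra $\mathrm{End}^0_B(A)$ is either $\mathbf Q$ or an imaginary quadratic field, and in the second case the point is *CM*.

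Put
$$U=\{u\in\hat{\mathcal O}^\times: u\equiv1 \bmod D^2\}.$$
It embeds in $\mathcal G$ as an open subgroup that acts freely on $\mathcal S$, and $S_U$ is a fine moduli scheme (see [Bu]). This has the following consequence for a field $M$ of characteristic zero.

$(*)$ *If $z\in\mathcal S(\bar M)$ and $\rho:G_M\to U$ satisfy $\sigma z=z\rho(\sigma)$ for all $\sigma$, then $z=(A,e)$ with $A$ a QM surface over $M$ and $\sigma e=e\rho(\sigma)$.*

Every place $v$ is understood to come with an arbitrary extension to $\bar k$, whose decomposition group is $G_v$. We call a continuous homomorphism $r:G_k\to\mathcal G$ *locally geometric* if for every $v$ there is $z_v\in\mathcal S(\bar k_v)$ with

$$\sigma z_v=z_v\,r(\sigma)\qquad(\sigma\in G_v).\tag{1}$$

**Proposition 1** *Let $k$ be totally real of odd degree, and let $r$ be locally geometric. Then one of the following holds.*

*(a) There is a non-CM point $z\in\mathcal S(\bar k)$ with $\sigma z=z\,r(\sigma)$ for all $\sigma\in G_k$.*

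*(b) There are a finite extension $L/k$ and a finite subscheme $Z_0\subset X^D$ with the following property. For all but finitely many degree one places $w$ of $L$, every solution of (1) on $G_w\subset G_L$ maps into $Z_0$.*

To deduce the theorem we need a known lemma (compare [Sti] and Proposition 2.4 of [Z]).

**Lemma 1** *Let $s$ be a Selmer section of a curve $Y$ of genus at least 2 over a number field $L$, with local points $x_w$. Let $Z\subset Y$ be a finite subscheme, and suppose that $x_w\in Z(L_w)$ for a set of $w$ of density one. Then there is $y\in Z(L)$ that induces $s$, and $x_w=y$ for all finite $w$.*

**Proof:** Theorem 8.2 of [Sto] says that an adelic point which survives finite abelian descent, and lies in a finite subscheme at a set of places of density one, agrees at the finite places with a rational point. This gives $y$.

Let $H\subset\pi_1(Y)$ be an open subgroup containing $s(G_L)$. The corresponding cover $Y_H$ is geometrically connected, and $s$ is a Selmer section of it whose local points lie above the $x_w$. By the same theorem $Y_H$ has an $L$-point above $y$. These finite nonempty sets of points have a nonempty inverse limit over $H$. An element of the limit is a point of the universal cover above $y$ that is fixed by $s(G_L)$. Hence $y$ induces $s$.

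We now show that the proposition implies Theorem 1. Let $P$ be the finite $k$-scheme with $P(\bar k)=K^+/K$, on which $G_k$ acts by left multiplication through $\xi$. Then $K^+$ acts freely on $\mathcal T=\mathcal S\times P$, diagonally and on the right, and $X=\mathcal T/K^+$.

Choose $t_0\in\mathcal T$ above the base point of $X$, with second coordinate $1$. The rule $\gamma t_0=t_0\mu(\gamma)$ defines a homomorphism $\mu:\pi_1(X)\to K^+$. Let $s$ be a Selmer section with local points $x_v$, and put $r=\mu\circ s$. Then $r$ reduces to $\xi$ modulo $K$. Since $x_v$ induces $s|_{G_v}$, there is $t_v\in\mathcal T(\bar k_v)$ above $x_v$ with $\sigma t_v=t_vr(\sigma)$ for $\sigma\in G_v$. Its first coordinate satisfies (1), so $r$ is locally geometric.

In case (a) the point $t=(z,1)$ satisfies $\sigma t=t\,r(\sigma)$ for all $\sigma\in G_k$. Its image in $X$ is a non-CM point of $X(k)$.

In case (b) let $Z_1\subset S_{K\cap U}$ be the preimage of $Z_0$, and let $Z$ be the image of $Z_1\times P$ under $S_{K\cap U}\times P\to X$. The local points of $s|_{G_L}$ lie in $Z$ at a set of places of density one. By Lemma 1 they lie in $Z$ at all finite places. A second application of the lemma, over $k$, shows that $s$ comes from a point $y\in X(k)$ and that $x_v=y$ for all finite $v$.

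This proves part 1. Under the hypothesis of part 2 only case (b) can occur, which gives the assertion for $X$. Let $Y\to X$ be nonconstant. A Selmer section of $Y$ maps to one of $X$, so its local points at the finite places lie in a single fibre, and Lemma 1 applies once more.

**Proof of Corollary 1:** Take for $K$ the image of $\hat{\mathcal O}^\times$, and for $K^+$ the image of the normaliser of $\hat{\mathcal O}$. Then $K^+/K$ is the Atkin–Lehner group. By hypothesis neither $\mathbf Q(i)$ nor $\mathbf Q(\sqrt{-3})$ embeds in $B$, so $K$ acts freely.

It remains to recall that $K^+/K$ is the whole geometric automorphism group (see [Ro]). An automorphism lifts to the upper half plane, and there normalises the group $\mathcal O^1$ of units of norm one. This group spans $B$, so by Skolem–Noether the lift is given by some $b\in B^\times$. By strong approximation $b$ normalises each $\mathcal O_\ell^1$, which spans $\mathcal O_\ell$ when $\ell\nmid D$. When $\ell\mid D$ all of $B_\ell^\times$ normalises $\mathcal O_\ell$. So $b$ normalises $\mathcal O$. Thus every form of $X^D$ is a twist by a homomorphism $G_k\to K^+/K$.

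The rest of the paper proves the proposition.

### 2.2 Inertia and Frobenius

**Lemma 2** *In $(*)$, suppose that $M$ is a finite extension of $\mathbf Q_p$. Then $A$ has good reduction.*

**Proof:** As $D$ has at least two prime factors, we can choose $\ell\mid D$ with $\ell\neq p$. The component $\rho_\ell$ takes values in $1+\ell^2\mathcal O_\ell$, which is a torsion-free pro-$\ell$ group. In particular $\rho_\ell$ is tamely ramified.

We use Grothendieck's argument, as in Lemma 1 of [KR]. A generator $\tau$ of tame inertia is conjugate to $\tau^q$, where $q$ is the order of the residue field. So the eigenvalues of $\rho_\ell(\tau)$ are roots of unity, and some power of $\rho_\ell(\tau)$ is unipotent. That power is $1$, because $B_\ell$ is a division algebra. Hence $\rho_\ell(\tau)=1$, and the criterion of Néron–Ogg–Shafarevich applies.

In particular every QM surface over $\bar{\mathbf Q}_p$ has good reduction.

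**Lemma 3** *Let $z\in\mathcal S(\bar k_v)$, $\phi\in G_v$ and $g\in B_f^\times$ satisfy $\phi z=zg$.*

1. *If $v\mid p$ and $\phi$ lifts the arithmetic Frobenius, then for $\ell\ne p$ the reduced characteristic polynomial of $g_\ell$ lies in $\mathbf Q[T]$ and is independent of $\ell$.*
2. *If $v$ is real and $\phi$ is complex conjugation, then every $g_\ell$ has reduced trace zero.*

**Proof:** Write $z=(A,e)$. There is a $B$-linear quasi-isogeny $u:{}^\phi A\to A$ with $u(\phi e)=eg$. If we identify $V_\ell(A)$ with $B_\ell$ by means of $e$, then $u\circ\phi$ is left multiplication by $g_\ell$. Its characteristic polynomial is the square of the reduced one.

In the first case ${}^\phi A$ reduces to $\bar A^{(q)}$, where $q=Nv$. On torsion of order prime to $p$, the map $\phi$ reduces to the Frobenius isogeny $\bar A\to\bar A^{(q)}$. So $u\circ\phi$ is induced by a single element of $\mathrm{End}^0(\bar A)$, whose characteristic polynomial is rational and independent of $\ell$.

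In the second case $u\circ\phi$ is induced by an endomorphism of $H_1(A(\mathbf C),\mathbf Q)$. It is antilinear for the complex structure on $H_1(A(\mathbf C),\mathbf R)$, so its trace is zero.

### 2.3 Reduction to a compatible system

Choose a finite Galois extension $L/k$ with $r(G_L)\subset U$, and write $\rho=(\rho_\ell):G_L\to U$ for the restriction of $r$. We shall enlarge $L$ several times, always keeping it Galois over $k$.

Let $w$ be a finite place of $L$. By $(*)$ and Lemma 2, any solution of (1) on $G_w$ is a pair $(A_w,e_w)$, where $A_w$ has good reduction over $L_w$ and $G_w$ acts on its Tate module through $\rho$. So $\rho_\ell$ is unramified at $w\nmid\ell$ and crystalline at $w\mid\ell$. For $w\nmid\ell$ the reduced characteristic polynomial $Q_w$ of $\rho_\ell(\mathrm{Frob}_w)$ lies in $\mathbf Z[T]$ and is independent of $\ell$. Its roots have absolute value $\sqrt{Nw}$.

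We extend $\rho$ to $G_k$ by the device that Ribet uses for $\mathbf Q$-curves in [Ri]. Lift $r$, coset by coset, to a continuous map $\tilde r:G_k\to B_f^\times$ equal to $\rho$ on $G_L$. Since $\mathbf Q^\times$ is discrete in $B_f^\times$, the expression
$$\tilde r(\sigma)\tilde r(\tau)\tilde r(\sigma\tau)^{-1}\in\mathbf Q^\times$$
is a locally constant 2-cocycle. By Tate's theorem ([S1], Theorem 4), $H^2(G_k,\bar{\mathbf Q}^\times)=0$ for the trivial action. So the cocycle equals $\beta(\sigma)\beta(\tau)\beta(\sigma\tau)^{-1}$ for a locally constant $\beta:G_k\to E^\times$, with $E$ a number field.

The restriction of $\beta$ to $G_L$ is a character of finite order. Enlarge $L$ so that it is trivial, and enlarge $E$ so that it splits $B$. For each place $\lambda\mid\ell$ of $E$ we obtain a representation

$$R_\lambda:G_k\to (B\otimes E_\lambda)^\times\simeq GL_2(E_\lambda),\qquad R_\lambda(\sigma)=\beta(\sigma)^{-1}\tilde r(\sigma)_\ell ,$$

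whose restriction to $G_L$ is $\rho_\ell$.

**Lemma 4** *The $R_\lambda$ form a weakly compatible system, in the sense of §5.1 of [BGGT]. They are totally odd, and have Hodge–Tate weights $0$ and $1$ at every embedding (the cyclotomic character having weight $1$). They remain absolutely irreducible over every finite totally real extension of $k$.*

**Proof:** Let $v$ be a finite place that is unramified in $L$. Then $R_\lambda$ is crystalline at $v$ if $v\mid\ell$, and unramified otherwise. In the latter case its Frobenius polynomial lies in $E[T]$ and is independent of $\lambda$, by the first part of Lemma 3. The second part gives oddness. For $w\mid\ell$ we have $V_\ell(A_w)\otimes E_\lambda\simeq R_\lambda^{\oplus2}|_{G_w}$, so $R_\lambda$ is de Rham with the stated weights.

A Hodge–Tate character of the Galois group of a totally real field is an integral power of the cyclotomic character times a character of finite order. If $R_\lambda$ became reducible over such a field, its Frobenius eigenvalues at almost all places $w$ would have absolute values $1$ and $Nw$. They have absolute value $\sqrt{Nw}$, which proves the last assertion.

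It follows that every $\rho_\ell$ is semisimple on every open subgroup of $G_L$. Fix a prime $\ell_0$. Either the two-dimensional representation $\rho_{\ell_0}$ is absolutely irreducible on every open subgroup, or after enlarging $L$ it is a sum of two characters over $\bar{\mathbf Q}_{\ell_0}$.

### 2.4 The CM case

Suppose that $\rho_{\ell_0}$ is a sum of two characters. We show that (b) holds.

The two characters are Hodge–Tate, so they come from algebraic Hecke characters of $L$ ([S], Chapter III). Hence the roots of almost all the $Q_w$ lie in one number field $E'$. By Chebotarev's theorem and semisimplicity, every $\rho_\ell$ is a sum of two characters over $\bar{\mathbf Q}_\ell$. In particular the subalgebra
$$\mathcal A_\ell=\mathbf Q_\ell[\rho_\ell(G_L)]\subset B_\ell$$
is commutative.

Let $w$ have degree one over $p$. After discarding finitely many $w$, we may assume that $p\geq5$, that $\sqrt{\pm p}\notin E'$, and that $Q_w$ splits in $E'$. Then $Q_w=T^2-aT+p$ with $0<|a|<2\sqrt p$, so $p\nmid a$. Thus $A_w$ has ordinary reduction, and its Frobenius endomorphism $\pi$ generates an imaginary quadratic field.

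Since $\rho_p$ is diagonalisable, $V_p(A_w)$ is a semisimple $G_w$-module. By Tate's full faithfulness theorem, the $p$-divisible group of $A_w$ is isogenous, over the ring of integers of $L_w$, to the product of a multiplicative group and an étale group. Endomorphisms of these two factors lift from the special fibre. By the Serre–Tate theorem, a nonzero multiple of $\pi$ therefore lifts to $A_w$. So $M_w=\mathrm{End}^0_B(A_w)$ is an imaginary quadratic field, whose elements are defined over $L_w$.

By means of $e_w$, regard $M_w\otimes\mathbf Q_\ell$ as a subalgebra of $B_\ell$. It commutes with $\rho_\ell(G_w)$. This group contains a noncentral element: for $\ell\ne p$ because $Q_w$ has distinct roots, and for $\ell=p$ because the Hodge–Tate weights are distinct. The centraliser of a noncentral element of $B_\ell$ has dimension two. It follows that
$$M_w\otimes\mathbf Q_\ell=\mathcal A_\ell\quad\text{for every }\ell .$$

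The order of $M_w$ that preserves the lattice $e_w\hat{\mathcal O}$ therefore has completions $\mathcal A_\ell\cap\mathcal O_\ell$. So its discriminant depends neither on $w$ nor on the solution $(A_w,e_w)$. The CM points of $X^D$ with a given discriminant form a finite subscheme, and we take this for $Z_0$. This proves (b).

### 2.5 The general case

Suppose now that $\rho_{\ell_0}$ is absolutely irreducible on every open subgroup. We show that (a) holds.

We use Faltings's theorems [FW] for abelian varieties over a number field. Their rational Tate modules are semisimple, and Galois homomorphisms between these are spanned by homomorphisms of abelian varieties. For almost all $\ell$, the Galois group spans the full commutant of $\mathrm{End}(A)$ in $\mathrm{End}(T_\ell A)$.

**Lemma 5** *After enlarging $L$, there is an abelian variety $J$ over $L$ such that $\rho_{\ell_0}$ occurs in $V_{\ell_0}(J)\otimes\bar{\mathbf Q}_{\ell_0}$.*

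**Proof:** By Theorem 5.4.1 of [BGGT], an irreducible, totally odd, weakly compatible system of rank two over $k$ with distinct Hodge–Tate weights becomes automorphic over a finite totally real Galois extension $F'/k$. Lemma 4 allows us to apply this to $(R_\lambda)$.

As in [A], let $F$ be the fixed field of a Sylow 2-subgroup of $\mathrm{Gal}(F'/k)$. Automorphy descends along a solvable extension over which the representation stays irreducible ([BGGT], Lemma 2.2.2). So $(R_\lambda|_{G_F})$ is attached to a Hilbert cusp form of parallel weight two.

The degree $[F:\mathbf Q]$ is odd. The form therefore transfers to the quaternion algebra over $F$ that is ramified exactly at all but one of the real places. Its Galois representations then occur in the Tate modules of the Jacobian of a Shimura curve (see [C]). Any twist of finite order arising from the normalisation disappears when we enlarge $L$.

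**Lemma 6** *There is a non-CM point $z\in\mathcal S(\bar k)$ with $\sigma z=z\rho(\sigma)$ for all $\sigma\in G_L$.*

**Proof:** We may take $J$ to be simple over $L$. Let $\Delta=\mathrm{End}^0_L(J)$ have centre $C$ and dimension $n^2$ over $C$. Then
$$V_{\ell_0}(J)\otimes\bar{\mathbf Q}_{\ell_0}=\bigoplus_{\iota:C\to\bar{\mathbf Q}_{\ell_0}}W_\iota^{\oplus n},$$
where the $W_\iota$ are irreducible and pairwise non-isomorphic.

Let $w\nmid\ell_0$ be a place of good reduction of $J$. The trace of $c\,\mathrm{Frob}_w$ on $V_{\ell_0}(J)$ is rational for every $c\in C$. So there is $t_w\in C$ such that $\mathrm{Frob}_w$ has trace $\iota(t_w)$ on each $W_\iota$. One of the $W_\iota$ is $\rho_{\ell_0}$, whose Frobenius traces are rational. Hence $t_w\in\mathbf Q$, all the $W_\iota$ are isomorphic, and $C=\mathbf Q$.

Thus $\dim J=n$. The division algebra $\Delta$ acts on $H_1(J(\mathbf C),\mathbf Q)$, so $n^2\mid 2n$. Put $A=J^{2/n}$. This is an abelian surface with Frobenius polynomials $Q_w^2$, and $\Delta'=\mathrm{End}^0_L(A)$ is a quaternion algebra.

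By Chebotarev's theorem and semisimplicity, for every $\ell$ there is a $G_L$-isomorphism
$$f_\ell:B_\ell\to V_\ell(A),$$
where $G_L$ acts on $B_\ell$ by left multiplication through $\rho_\ell$. The commutant of $G_L$ on $V_\ell(A)$ is $\Delta'_\ell$, of dimension four, and the commutant on $B_\ell$ contains $B_\ell^{\rm op}$. It follows that every $\rho_\ell$ is absolutely irreducible and that $\Delta'_\ell\simeq B_\ell^{\rm op}$ for all $\ell$. Hence $\Delta'\simeq B^{\rm op}$.

Fix such an isomorphism. It makes $A$ a QM surface, and $A$ has no CM over $\bar k$ by our assumption on $\rho_{\ell_0}$. By Skolem–Noether we may take $f_\ell$ to be $B$-linear. Then $e_\ell=f_\ell(1)$ satisfies $\sigma e_\ell=e_\ell\rho_\ell(\sigma)$.

For almost all $\ell$, the actions of $G_L$ and $\mathcal O_\ell$ together generate $\mathrm{End}(T_\ell A)$. Both preserve the lattice $e_\ell\mathcal O_\ell$, which is therefore a scalar multiple of $T_\ell A$. After rescaling the $e_\ell$, the family $e=(e_\ell)$ is a generator of $\hat V(A)$. Take $z=(A,e)$.

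It remains to pass from $G_L$ to $G_k$. Let $\sigma\in G_k$ and put $z'=(\sigma z)\,r(\sigma)^{-1}$. For $\tau\in G_L$ we have
$$\tau z'=\sigma(\sigma^{-1}\tau\sigma z)\,r(\sigma)^{-1}=(\sigma z)\,r(\sigma^{-1}\tau)=z'\rho(\tau).$$
By $(*)$ we can write $z'=(A',e')$ with $A'$ defined over $L$, and $e\mapsto e'$ is a $B$-linear $G_L$-isomorphism of Tate modules. By Faltings's theorem there is a nonzero $B$-linear homomorphism $A\to A'$. It is an isogeny, since the rational homology groups have rank one over the division algebra $B$.

So $z'=zc$ for an element $c\in B_f^\times$ that commutes with $\rho$. As each $\rho_\ell$ is absolutely irreducible, $c$ is central. We have shown that

$$\sigma z=z\,r(\sigma)c(\sigma),\qquad c(\sigma)\in\mathbf A_f^\times/\mathbf Q^\times .\tag{2}$$

The stabiliser of $z$ in $\mathcal G$ is trivial because $z$ is not CM. Hence $c$ is a character of $\mathrm{Gal}(L/k)$.

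Fix a coset $\sigma G_L$, a lift $\tilde c\in\mathbf A_f^\times$ of $c(\sigma)$, and a place $\lambda\mid\ell_0$. Since $\rho_{\ell_0}(G_L)$ spans $B_{\ell_0}$, the trace of $R_\lambda$ is nonzero on a nonempty open subset of the coset. By Chebotarev's theorem there are infinitely many primes $p\neq\ell_0$ with a place $v\mid p$ and a Frobenius element $\phi\in G_v\cap\sigma G_L$ such that $\operatorname{tr}R_\lambda(\phi)\neq0$.

Put $g=\tilde r(\phi)$. By Lemma 3 applied to (1), the reduced trace of $g_\ell$ is the same nonzero rational number for all $\ell\ne p$. By Lemma 3 applied to (2), the reduced trace of $g_\ell\tilde c_\ell$ is also rational and independent of $\ell\neq p$. So $\tilde c_\ell$ is a rational number independent of $\ell\ne p$. Using two different primes $p$, we get $\tilde c\in\mathbf Q^\times$.

Thus $c$ is trivial, and (2) is assertion (a). Proposition 1, and with it Theorem 1, is proved.

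**Remarks:**

- The parity of $[k:\mathbf Q]$ is used only in Lemma 5. Theorem 1 would hold over every totally real field if all Hilbert newforms of parallel weight two were known to come from abelian varieties.

- If $S_K$ is not geometrically connected, the same proof shows that a Selmer section of one component of its twist gives a rational point on some component. It does not show that the two components are the same.

- Theorem 1 allows descent along arbitrary finite étale covers. We do not know whether abelian covers suffice for these curves, or whether the Brauer–Manin obstruction does.
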